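\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{corE}{Corollary E}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
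\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\SGV}{S_{\mathrm{GV}}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\md}{mod}
\makeatletter
\renewcommand\paragraph{\@startsection{paragraph}{4}{\z@}{\medskipamount}{-.5em}{\normalfont\bfseries}}
\makeatother
\newlist{thmlist}{enumerate}{1}
\setlist[thmlist]{label=\textup{(\arabic*)}, ref=\arabic*, leftmargin=*, topsep=3pt, itemsep=2pt}

\title[Contraction algebras in every odd dimension]{Contraction algebras of hypertoric flops in every odd dimension}
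\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The contraction algebra of a smooth $3$-fold flop determines the singularity, and its unique semisimple deformation records the Gopakumar--Vafa invariants. We prove analogues of both theorems in every odd dimension $2d+1$, for a class of orbifold flops with $d$-dimensional exceptional fibres. Such a flop is built from a generic arrangement of $N$ hyperplanes in $\R^d$ and $N$ smooth hypersurface germs in $\C^{d+1}$, and $d=1$ gives the flops of type A. We compute the noncommutative deformation algebra of the exceptional fibre, and show that it is symmetric, that it has period $2d+2$ when $N\ge d+2$, and that it satisfies Toda's formula. Every associative deformation of this algebra comes from moving the hypersurfaces, so it is unobstructed and deforms to exactly one semisimple algebra. Its derived category determines the hypersurfaces up to a change of coordinates.
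\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Smooth $3$-fold flops are now well understood through finite-dimensional algebras. The contraction algebra of Donovan and Wemyss \cite{DW1} determines the base of the flop \cite{JKM}, carries its curve counts \cite{T,KP,Bi}, and has led to a classification \cite{BW}. The proofs rest on features of dimension three: the fibres are curves, the base is a hypersurface, and a general hyperplane section is Du Val. Contraction algebras can be defined when the fibres have higher dimension \cite{DW2}, but then none of these features need be present. In this paper we show that the theory itself is not confined to dimension three. In each odd dimension we give a class of flops, with arbitrarily many exceptional components and arbitrarily many moduli, for which its main theorems hold.

\paragraph{Hypertoric flops.} Fix $d\ge1$ and $N\ge d+1$, and put $[N]=\{1,\dots,N\}$. Our flops depend on two pieces of data. The first is an arrangement $\cH$ of hyperplanes $H_i=\{h_i=0\}\subset\R^d$, where $h_i=a_i+\theta_i$ with $a_i$ an integral linear form and $\theta_i\in\Z$. We require $\cH$ to be \emph{generic}: any $d$ of the $a_i$ are independent, and no $d+1$ of the $H_i$ meet. The second is a tuple $f=(f_1,\dots,f_N)$ in the maximal ideal $\fm$ of $R=\C[[x_0,\dots,x_d]]$. We require $f$ to be \emph{admissible}:
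\begin{enumerate}[label=(G\arabic*)]
\item any $d$ of the $f_i$ are linearly independent in $\fm/\fm^2$;
\item any $d+1$ of the $f_i$ generate an ideal of finite codimension.
\end{enumerate}
The torus $(\C^\times)^N$ acts on
\[
W=\Spec R[y_1^\pm,\dots,y_N^\pm]/(y_i^+y_i^--f_i : i\in[N]),
\]
its $i$th factor scaling the two variables $y_i^+$ and $y_i^-$ with weights $1$ and $-1$. Let $T$ be the subgroup whose character group is the cokernel of $(a_i)\colon\Z^d\to\Z^N$. The \emph{hypertoric flop} of $(\cH,f)$ is
\[
Y=[W^{\theta\text{-ss}}/T]\ \longrightarrow\ X=W/\!\!/T\ \longleftarrow\ Y^+=[W^{(-\theta)\text{-ss}}/T].
\]
This is the construction of hypertoric varieties \cite{BD}, with nonlinear equations in place of the moment map. Both $Y$ and $Y^+$ are smooth Calabi--Yau orbifolds of dimension $2d+1$. Only one fibre of $Y\to X$ has positive dimension, and its components are the $d$-dimensional toric orbifolds $E_\alpha$ of the bounded chambers $\alpha$ of $\cH$ (Lemma~\ref{lem:flop}). For $d=1$ and $a_i=1$ we obtain the crepant resolutions of the isolated singularities $uv=f_1\cdots f_N$. For $N=d+1$ we obtain the standard flop of $\mathbb P^d$ and its weighted and pagoda versions.

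\paragraph{The algebra and the invariants.} For chambers $\alpha,\beta$ let $s(\alpha,\beta)\subseteq[N]$ index the hyperplanes that separate them. Let $\Lambda$ be the $R$-algebra with basis $c_{\alpha\beta}$, indexed by pairs of chambers, whose nonzero products of basis elements are
\begin{equation}\label{eq:mult}
c_{\alpha\beta}\,c_{\beta\gamma}=\Big(\prod_{i\in s(\alpha,\beta)\cap s(\beta,\gamma)}f_i\Big)\,c_{\alpha\gamma}.
\end{equation}
Put $e_\alpha=c_{\alpha\alpha}$, let $e$ be the sum of the $e_\gamma$ with $\gamma$ unbounded, and define
\[
A=A(f)=\Lambda/\Lambda e\Lambda .
\]
Theorem~A below identifies $A$ with the noncommutative deformation algebra of the exceptional fibre, so we call it the \emph{contraction algebra}.

Throughout, $I$ denotes a subset of $[N]$ with $d+1$ elements. The hyperplanes indexed by $I$ bound an open simplex $\Delta_I$. Let $m_I$ be the number of chambers inside it, and put
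\[
n_I=\dim R/(f_i:i\in I),\qquad \SGV=\prod_I M_{m_I}(\C)^{\,n_I}.
\]
A general perturbation of $f$ splits the flop into weighted standard flops, with $n_I$ of them for each simplex $\Delta_I$ (\S\ref{ss:flops}). Thus the $n_I$ take the place of the Gopakumar--Vafa (GV) invariants, which for $d=1$ count the Atiyah flops in a perturbation \cite{BKL}.

\paragraph{Results.} There are two main theorems. The first answers, for hypertoric flops, Wemyss's question on semisimple deformations (see \cite{JS}). Write $\Ass$ for the scheme of unital associative algebra structures on the vector space underlying $A$.

\begin{thmC}[Associative deformations]
Every flat deformation of $A$ over a complete local noetherian $\C$-algebra $O$ with residue field $\C$ is isomorphic to $A(f_O)$ for some lift $f_O$ of $f$ to $O[[x_0,\dots,x_d]]$. The scheme $\Ass$ is smooth at $[A]$, and $A$ deforms to $\SGV$ and to no other semisimple algebra.
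\end{thmC}

The second is an analogue of the Donovan--Wemyss conjecture. Call tuples $f$ and $f'$ \emph{equivalent} if an automorphism of $R$ carries the ideal $(f_i)$ to $(f_i')$ for every $i$. Equivalent tuples give isomorphic flops.

\begin{thmD}[Reconstruction]
Let $A$ and $A'$ be the contraction algebras of hypertoric flops $(\cH,f)$ and $(\cH',f')$ of the same dimension.
\begin{thmlist}
\item If $A$ and $A'$ are derived equivalent, then $N=N'$ and $f$ is equivalent to a reordering of $f'$.
\item Suppose that $\cH=\cH'$. There is an isomorphism $A\cong A'$ fixing every $e_\alpha$ if and only if $f$ and $f'$ are equivalent, and then the two flops are isomorphic.
\end{thmlist}
\end{thmD}

So, once the discrete datum $\cH$ is given, a finite-dimensional algebra with labelled vertices detects all the moduli of the flop. No dg enhancement is needed.

\paragraph{Previous work.} In dimension three, Jelisiejew and Smoktunowicz answered Wemyss's question in types A and D, and conjectured that contraction algebras are unobstructed \cite{JS}. Karmazyn and Pan proved uniqueness and unobstructedness for all smooth flops of an irreducible curve, together with a flatness conjecture of Hua and Toda \cite{KP,HT}. Bi obtained these results independently, and for any number of curves \cite{Bi}. The Donovan--Wemyss conjecture was proved by Jasso, Keller and Muro \cite{JKM}. For $d=1$ our algebras go back to Burban, Iyama, Keller and Reiten \cite{BIKR}, and we claim nothing new in that case.

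For fibres of higher dimension, Donovan and Wemyss constructed contraction algebras and twist functors \cite{DW2}; see also \cite{Go}. We know of no earlier version of Theorem~C or~D in that setting. The multiplication \eqref{eq:mult} is that of the hypertoric algebras of Braden, Licata, Proudfoot and Webster \cite{BLPW}, and McBreen and Webster realise such algebras by line bundles \cite{MW}. For cyclic arrangements, Lauda, Licata and Manion \cite{LLM} relate them to the bordered algebras of Ozsv\'ath and Szab\'o. The computation of the homology of the pong algebra \cite{OS}, a polynomial extension of a bordered algebra, is a precursor of our sequence \eqref{eq:long}.

\paragraph{The approach.} Karmazyn and Pan prove that a universal contraction algebra is Cohen--Macaulay, and then specialise it. We borrow this strategy, with the polynomial ring $P=\C[u_1,\dots,u_N]$ as universal base and $u_i\mapsto f_i$ as classifying map. In place of root systems we use cellular resolutions, in the manner of \cite{BS,NPS}. One resolution is supported on the zonotope of the $a_i$, and another on the bounded faces of $\cH$. Together they give the structure of $A$.

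\begin{thmA}[The contraction algebra]\leavevmode
\begin{thmlist}
\item There are line bundles $\cE_\alpha$ on the components $E_\alpha$, and an exact equivalence from $\md A$ to the extension closure of the $\cE_\alpha$ in $\coh Y$, which sends the simple modules to the $\cE_\alpha$.
\item $A$ is a finite-dimensional symmetric algebra.
\item $\Omega^{2d+2}_{A^e}(A)\cong A$ in the stable category of bimodules. If $N\ge d+2$, there is no smaller period.
\end{thmlist}
\end{thmA}

By (1), $A$ is the endomorphism algebra of the universal iterated extension of the $\cE_\alpha$, that is, their noncommutative deformation algebra in the sense of \cite{Ka}. For $d=1$ periodicity is usually deduced from matrix factorisations. Here it comes from the central symmetry of the zonotope.

Let $\fc\subset R$ be the ideal generated by the products of $N-d$ of the $f_i$, with distinct indices.

\begin{thmB}[Centres and families]\leavevmode
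\begin{thmlist}
\item $\dim A=\sum_I m_I^2\,n_I$. The centre of $A$ is $R/\fc$, and it has dimension $\sum_I n_I$.
\item $A$ deforms to $\SGV$.
\item For every lift $f_O$ of $f$, the algebra $A(f_O)$, its centre and its zeroth Hochschild homology are free $O$-modules, with fibres $A$, $Z(A)$ and $\HH_0(A)$.
\end{thmlist}
\end{thmB}

The first equality is the analogue of Toda's formula \cite{T}, and (3) is the analogue of Hua--Toda flatness.

\paragraph{From the centre to Theorems~C and~D} In \cite{KP,Bi}, unobstructedness follows from the dimension of the centre, because period four forces $\dim\HH^1=\dim\HH^2$. Period $2d+2$ does not force this. We instead straighten an arbitrary first-order deformation by hand. Each obstruction lies in the cohomology of a complex of quotients of $R$ attached to the faces of $\cH$, and these complexes are exact by a theorem of Dong \cite{Do}. For Theorem~D we transport the semisimple deformation along a derived equivalence. By Theorem~C the result is again geometric, and the linear relations between the dimension vectors of its simple modules single out the ideals $(f_i)$ of the centre. An argument in the style of Mather and Yau \cite{MY} then recovers $f$.

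Taking the $f_i$ linear gives a consequence for periodic algebras.

\begin{corE}
For $N\ge d+2$ there is a family of connected symmetric algebras of period $2d+2$, with $\binom{N-1}{d}$ simple modules and positive definite Cartan matrix, indexed by the configurations of $N$ points of $\mathbb P^d$ in general position. Derived equivalent members have projectively equivalent unordered configurations, so the derived equivalence classes depend on $d(N-d-2)$ parameters.
\end{corE}

\paragraph{Scope.} Hypertoric flops generalise type A only, and we prove nothing about arbitrary flops in higher dimension. When $d\ge2$ and $N\ge d+2$ the stack $Y$ always has nontrivial stabilisers. The algebra $A$ depends only on $f$ and the combinatorial type of $\cH$, so it cannot detect the weights $a_i$. We do not prove a converse to Theorem~D(1).

\paragraph{Structure of the paper.} Section~\ref{sec:prelim} contains the combinatorics, a base change lemma and the geometry of the flops. Sections~\ref{sec:algebra}--\ref{sec:torelli} prove Theorems~A--D in turn. Corollary~E and two examples are in \S\ref{ss:examples}. The geometry is used only for Theorem~A(1).

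\paragraph{Conventions.} Algebras, isomorphisms and derived equivalences are $\C$-linear, and modules are right modules unless stated otherwise. A \emph{base} is a complete local noetherian $\C$-algebra $O$ with residue field $\C$, and $R_O=O[[x_0,\dots,x_d]]$. We say that $A$ \emph{deforms to} $S$ if $[A]$ is in the closure of the orbit of $[S]$ in $\Ass$. For $J\subseteq[N]$ we write $J^c$ for its complement, $f^J=\prod_{j\in J}f_j$, and $(f_J)=(f_j:j\in J)$, and likewise for $u$. The letter $V$ denotes a subset with $d$ elements, or the vertex of $\cH$ that it cuts out.

\section{Preliminaries}\label{sec:prelim}

This section sets up the three ingredients of the proofs, which are generic arrangements, chamber algebras and specialisation from $P$. It ends with a description of the flops.

\subsection{Generic arrangements}\label{ss:arr}

Faces of $\cH$ are relatively open, and we identify a chamber with its sign vector in $\{\pm\}^N$. Write $\cC$, $\cB$ and $\cU$ for the sets of all, bounded and unbounded chambers. There are $\binom{N-1}{d}$ bounded chambers \cite{Za}. For a face $F$ let $o(F)=\{i:F\subseteq H_i\}$. The chambers \emph{at} $F$, those whose closure contains $F$, form a cube $\{\pm\}^{o(F)}$. For $J\subseteq[N]$ and $\alpha\in\{\pm\}^N$, let $\cH_J$ be the subarrangement indexed by $J$, and put
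\[
K_J(\alpha)=\{v\in\R^d:\alpha_ia_i(v)>0\text{ for all }i\in J\},\qquad U_J=\bigcup_{I\subseteq J}\Delta_I .
\]

\begin{lem}\label{lem:arr}\leavevmode
\begin{thmlist}
\item A sign vector $\gamma$ lies in $\cU$ if and only if $K_{[N]}(\gamma)\ne\emptyset$.
\item A chamber of $\cH_J$, with signs $\alpha$, is bounded if and only if $K_J(\alpha)=\emptyset$, and if and only if it lies in $\Delta_I$ for some $I\subseteq J$.
\item If $\Pi$ is a nonempty closed convex union of faces of $\cH$, then the union of the bounded faces in $\Pi$ is contractible.
\item A point $p$ lies in $U_J$ if and only if all chambers of $\cH_J$ at $p$ are bounded. If $|J|\ge d+1$, then $U_J$ is an open $d$-ball and its closure is the union of the bounded faces of $\cH_J$.
\end{thmlist}
\end{lem}

\begin{proof}
A nonzero vector is killed by at most $d-1$ of the $a_i$, and these are independent. So a nonzero solution of the weak inequalities $\alpha_ia_i(v)\ge0$ can be perturbed to a solution of the strict ones. Far along a ray in $K_J(\alpha)$ the $h_i$, $i\in J$, have signs $\alpha_i$. This gives (1) and the first equivalence of (2). If $K_J(\alpha)=\emptyset$ then $0$ is in the convex hull of the $\alpha_ia_i$, hence of $d+1$ of them by Carath\'eodory's theorem. This gives the second equivalence.

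(3) The closure of an unbounded face contains no line, so it deformation retracts onto its relative boundary. Doing this in order of decreasing dimension retracts $\Pi$ onto its bounded faces.

(4) Let $J'\subseteq J$ index the hyperplanes that miss $p$. The chambers of $\cH_J$ at $p$ subdivide the chamber of $\cH_{J'}$ containing $p$, so the first claim follows from (2). Thus $U_J$ is the interior of the union of the bounded faces of $\cH_J$. Dong's theorem \cite{Do} says that for a generic arrangement this union is homeomorphic to a closed ball. The second claim follows by invariance of domain.
\end{proof}

\subsection{Chamber algebras}\label{ss:chamber}

The definitions of $\Lambda$ and $A$ make sense for any $N$ elements of any commutative ring, and they commute with base change. We write $\Lambda_P$ and $A_P$ for the algebras of $u_1,\dots,u_N\in P$. Formula \eqref{eq:mult} also defines an algebra $Q$ with basis $c_{\alpha\beta}$ indexed by \emph{all} pairs of sign vectors, a tensor product of $N$ algebras of rank four. Then $\Lambda=\varepsilon Q\varepsilon$, where $\varepsilon=\sum_{\alpha\in\cC}e_\alpha$. For any two sign vectors put
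\[
\fa_{\alpha\beta}=\big(u^{s(\alpha,\gamma)\cap s(\gamma,\beta)}:\gamma\in\cU\big)\subseteq P,
\]
so that $e_\alpha A_Pe_\beta=(P/\fa_{\alpha\beta})\,c_{\alpha\beta}$ for chambers $\alpha,\beta$. An ideal of $P$ and its extension to $R$ or $R_O$ are denoted by the same symbol.

For a face $F$ let $e_F$ be the sum of the $e_\gamma$ over the chambers at $F$, and put $\Lambda_F=e_F\Lambda e_F$. Given $\alpha\in\cC$, let $\alpha_F$ be the chamber at $F$ that agrees with $\alpha$ on $o(F)$. By \eqref{eq:mult},
\begin{equation}\label{eq:gate}
e_\alpha\Lambda e_F=c_{\alpha\alpha_F}\Lambda_F\cong e_{\alpha_F}\Lambda_F,\qquad e_F\Lambda e_\alpha=\Lambda_Fc_{\alpha_F\alpha}\cong\Lambda_Fe_{\alpha_F}.
\end{equation}
In particular $\Lambda e_F$ and $e_F\Lambda$ are projective over $\Lambda_F$. We call $c_{\alpha\beta}$ an \emph{arrow} if $\alpha,\beta\in\cC$ share a facet.

\begin{lem}[{Presentation; compare \cite[\S3]{BLPW}}]\label{lem:pres}
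Over its ground ring, $\Lambda$ is the path algebra of the arrows modulo the following relations: $c_{\alpha\beta}c_{\beta\alpha}=f_ie_\alpha$ when $s(\alpha,\beta)=\{i\}$, and the two paths of length two between opposite chambers at a face of codimension two are equal.
\end{lem}

\begin{proof}
Any two shortest paths between the same chambers are linked by moves that replace one half of the circuit around a face of codimension two by the other half \cite[\S4.4]{OM}. So they are equal in the algebra presented. Suppose that a shortest path from $\alpha$ to $\beta$ is followed by an arrow to $\beta'$ across $H_i$. If $i\notin s(\alpha,\beta)$, the result is a shortest path. Otherwise we may route the first path through $\beta'$, and the result is $f_i$ times a shortest path. Hence the algebra presented is spanned by one path for each pair of chambers, and these paths map to the basis of $\Lambda$.
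\end{proof}

\subsection{Specialisation}\label{ss:special}

Call a finite $\Z^N$-graded $P$-module \emph{good} if it has projective dimension at most $d+1$ and its support has codimension at least $d+1$. The kernel of a graded surjection of good modules is good. Let $\ell_I(M)$ be the length of $M$ at the prime $(u_I)$. The \emph{translation family} is the lift $f_i-t_i$ of $f$ over $O_0=\C[[t_1,\dots,t_N]]$. For this lift $R_{O_0}=\C[[x,u]]$, which is flat over $P$.

\begin{lem}\label{lem:special}
Let $M$ be good, let $O$ be a base, and make $R_O$ a $P$-algebra by a lift $f_O$ of $f$. Then $\Tor^P_{>0}(M,R_O)=0$, and $M\otimes_PR_O$ is a free $O$-module of rank $\sum_I\ell_I(M)\,n_I$. In particular, bounded exact sequences of good modules stay exact over $R_O$.
\end{lem}

\begin{proof}
Take a free resolution of $M$ of length $d+1$. The support of $M$ is a union of coordinate subspaces of codimension at least $d+1$. By (G2), the resolution tensored with $R$ has homology of finite length, so it is acyclic by the acyclicity lemma of Peskine and Szpiro. By the local criterion of flatness it is acyclic over $R_O$, with cokernel flat over $O$. The cokernel is finite over the complete ring $O$ because its closed fibre is finite-dimensional, so it is free.

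The rank does not depend on $O$, and we compute it in the translation family. Filter $M$ by modules $P/(u_J)$ with $|J|\ge d+1$, among which $P/(u_I)$ occurs $\ell_I(M)$ times. The ring $\C[[x,u]]/(u_I)$ is free of rank $n_I$ over $O_0$, by the first part. If $|J|>d+1$, then $\C[[x,u]]/(u_J)$ has dimension less than $N$, hence rank zero.
\end{proof}

\subsection{The flops}\label{ss:flops}

Let $0\in X$ be the image of the point of $W$ where $\fm$ and all $y_i^\pm$ vanish. For $\alpha\in\cC$ let $E_\alpha\subset Y$ be cut out by $\fm$ and the $y_i^{-\alpha_i}$. It is the toric orbifold of the polyhedron $\bar\alpha$, with Cox coordinates $y_i^{\alpha_i}$.

\begin{lem}\label{lem:flop}
$Y$ is a regular Deligne--Mumford stack of dimension $2d+1$ with trivial canonical bundle. Its coarse space maps isomorphically to $X$ away from $0$, and the reduced fibre of $Y$ over $0$ is $\bigcup_{\alpha\in\cB}E_\alpha$.
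\end{lem}

\begin{proof}
The weight space $\lambda\in\Z^N$ of $\cO(W)$ is free over $R$ on one monomial $y^\lambda$. The semi-invariants of weight $k\theta$ are spanned by the $y^{a(m)+k\theta}$ with $m\in\Z^d$, and for $k>0$ the exponents are $k\,h_i(m/k)$. So the semistable locus is the union, over the faces $F$, of the open sets $W_F$ on which $y_j^{\operatorname{sign}h_j(F)}$ is invertible for each $j\notin o(F)$. The vertices $V$ suffice. As the $a_i$, $i\in V$, are independent, $T$ acts transitively on the $N-d$ inverted coordinates with finite stabiliser. Hence $Y_V=[W_V/T]$ is the quotient by a finite group of
\[
\Spec R[y_i^\pm:i\in V]/(y_i^+y_i^--f_i:i\in V),
\]
which is regular by (G1). The residue volume form on the complete intersection $W$ is $T$-invariant, so the canonical bundle is trivial.

Let $w\in W$ lie over $X\setminus\{0\}$. If $\fm$ does not vanish at $w$, then at most $d$ of the $f_i$ do, by (G2), and $w\in W_V$ for any $V$ containing their indices. Otherwise some $y^{a(m)}$ with $m\ne0$ is nonzero at $w$. Choose a point $p$ on all the $H_i$ with $a_i(m)=0$. Then $w\in W_F$ for the face $F$ containing $p+km$ for $k\gg0$. Thus all points over $X\setminus\{0\}$ are semistable with finite stabiliser, and the coarse space of $Y$ there is $X\setminus\{0\}$. Finally, the locus $\fm=0$ in $Y$ is the union of all the $E_\alpha$, and its torus orbits correspond to the faces of $\cH$. The orbit of $F$ maps to $0$ exactly when $F$ is bounded, and such a face lies in the closure of a bounded chamber by Lemma~\ref{lem:arr}(4).
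\end{proof}

The same holds for $Y^+$, with the arrangement $-\cH$. On the geometric generic fibre of the translation family, no $d+2$ of the $f_i-t_i$ have a common zero, and those indexed by $I$ are local coordinates at each of their $n_I$ common zeros. Near such a zero the remaining $y_j^\pm$ are invertible, and $Y$ becomes a quotient of $\C^{d+1}\times\C^{d+1}$ by a one-dimensional group acting with opposite weights. These are the weighted standard flops counted by $n_I$.

\section{The contraction algebra (Theorem~A)}\label{sec:algebra}

We resolve $A$ by the zonotope and $\Lambda$ by the bounded faces. The first resolution gives symmetry, and the two together give periodicity.

\subsection{The zonotope resolution}\label{ss:zonotope}

We work over $P$. Let $\sZ$ be the zonotope $\sum_i[-a_i,a_i]$. Its faces are dual to the cones of the central arrangement $\{a_i=0\}$, so its vertices are the elements of $\cU$, and its proper faces are cubes. For a face $G$ of $\sZ$ let $J_G=\bigcap_{\gamma\in G}Qe_\gamma Q$, the intersection over the vertices of $G$. Each $e_\alpha J_Ge_\beta$ is generated by one monomial multiple of $c_{\alpha\beta}$. The cellular boundary maps and the inclusions of ideals give a complex of bimodules
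\begin{equation}\label{eq:zon}
0\to J_\sZ\to\bigoplus_{\dim G=d-1}J_G\to\dots\to\bigoplus_{\dim G=0}J_G\to Q .
\end{equation}

\begin{prop}\label{prop:zon}
The $(\alpha,\beta)$ component of \eqref{eq:zon} is a free resolution of $P/\fa_{\alpha\beta}$. If $\alpha$ and $\beta$ are chambers, then
\[
\fa_{\alpha\beta}=\bigcap_{\Delta_I\supseteq\,\alpha\cup\beta}(u_I)\qquad\text{and}\qquad\fa_{-\alpha,\beta}=P .
\]
In particular $A_P$ is a direct sum of good modules.
\end{prop}

\begin{proof}
Fix a monomial $\mu\in P$, and let $J$ be the set of $i\notin s(\alpha,\beta)$ such that $u_i$ does not divide $\mu$. Then $\mu c_{\alpha\beta}\in Qe_\gamma Q$ if and only if $\gamma$ agrees with $\alpha$ on $J$. So the $\mu c_{\alpha\beta}$ part of \eqref{eq:zon} is the augmented chain complex of the union of the faces of $\sZ$ all of whose vertices agree with $\alpha$ on $J$. For $J=\emptyset$ this union is $\sZ$. Otherwise it consists of the faces dual to the cones inside $K_J(\alpha)$, and it is homotopy equivalent to that convex set. In all cases it is empty or contractible, which proves exactness.

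It also shows that $\mu\notin\fa_{\alpha\beta}$ exactly when $K_J(\alpha)=\emptyset$. For chambers $\alpha,\beta$, Lemma~\ref{lem:arr}(2) turns this into the existence of $I\subseteq J$ with $\alpha\subseteq\Delta_I$. Equivalently, some $I$ has $\alpha\cup\beta\subseteq\Delta_I$ and $\mu\notin(u_I)$. This is the first formula. For the pair $(-\alpha,\beta)$ and $\mu=1$ we have $J=s(\alpha,\beta)$. A vector from a point of $\alpha$ to a point of $\beta$ lies in $K_J(-\alpha)$, so $1\in\fa_{-\alpha,\beta}$.
\end{proof}

We need two descriptions of the terms. If $G$ is a proper face and $\gamma$ is the vertex of the cube $G$ farthest from $\alpha$, then
\begin{equation}\label{eq:JG}
e_\alpha J_G=c_{\alpha\gamma}Q\cong e_\gamma Q .
\end{equation}
Since $\cU=-\cU$, the ideal $J_\sZ$ has the basis
\[
j_{\alpha\beta}=u^{s(\alpha,\beta)^c}c_{\alpha\beta}=c_{\alpha,-\alpha}\,c_{-\alpha,\beta}.
\]
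For a $Q$-bimodule $M$, let $\overline M$ be $M$ with its left action twisted by the involution $c_{\alpha\beta}\mapsto c_{-\alpha,-\beta}$. The element $\omega=\sum_\alpha c_{\alpha,-\alpha}$ satisfies $\omega c_{-\alpha,-\beta}=c_{\alpha\beta}\omega$, so left multiplication by $\omega$ is a bimodule isomorphism $\overline Q\cong J_\sZ$.

Now multiply \eqref{eq:zon} on both sides by $\varepsilon$ and tensor with $R$. By Lemma~\ref{lem:special}, $A$ is finite-dimensional and we obtain an exact sequence of $\Lambda$-bimodules
\begin{equation}\label{eq:half}
0\to\varepsilon\overline Q\varepsilon\to X_d\to\dots\to X_1\to\Lambda\to A\to0 .
\end{equation}
Do the same with the twist of \eqref{eq:zon}. As $\fa_{-\alpha,\beta}=P$, the result is an exact sequence from $\varepsilon\overline{J_\sZ}\varepsilon\cong\Lambda$ to $\varepsilon\overline Q\varepsilon$. Splicing the two gives an exact sequence of bimodules
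\begin{equation}\label{eq:long}
0\to\Lambda\to X_{2d}\to\dots\to X_1\to\Lambda\to A\to0 .
\end{equation}
By \eqref{eq:JG}, each $X_j$ is, as a right module, a direct sum of modules $e_\gamma\Lambda$ with $\gamma\in\cU$.

\begin{proof}[Proof of Theorem~A(2)]
By local duality, $\Hom_\C(A,\C)\cong\Ext^{d+1}_R(A,R)$ as bimodules. By \eqref{eq:half}, this is a quotient of the bimodule $\Hom_R(\varepsilon\overline Q\varepsilon,R)$. Let $\tau$ be the linear form on $\varepsilon\overline Q\varepsilon$ with $\tau(j_{\alpha\beta})=\delta_{\alpha\beta}$. We have $c_{\alpha\beta}j_{\beta\alpha}=j_{\alpha\alpha}$ and $j_{\beta\alpha}c_{\alpha\beta}=j_{\beta\beta}$. So $\tau(cj)=\tau(jc)$, and this is a perfect pairing that identifies $\Hom_R(\varepsilon\overline Q\varepsilon,R)$ with the bimodule $\Lambda$. The resulting surjection $\Lambda\to\Hom_\C(A,\C)$ factors through $A$, and the two sides then have the same dimension.
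\end{proof}

\subsection{Periodicity}\label{ss:periodic}

\begin{prop}\label{prop:gldim}
$\Lambda$ has global dimension at most $2d+1$.
\end{prop}

\begin{proof}
For a face $F$ of $\cH$ put $B_F=\Lambda e_F\otimes_{\Lambda_F}e_F\Lambda$. Over $P$, \eqref{eq:gate} identifies $B_F$ with the ideal $\Lambda e_F\Lambda$. Its $(\alpha,\beta)$ component is generated by $u^Lc_{\alpha\beta}$, where $L$ indexes the hyperplanes that strictly separate $F$ from both $\alpha$ and $\beta$. Let $B_j$ be the sum of the $B_F$ over the bounded faces of dimension $j$, and form the cellular complex
\[
0\to B_d\to\dots\to B_0\to\Lambda\to0 .
\]
With $\mu$ and $J$ as in the proof of Proposition~\ref{prop:zon}, its $\mu c_{\alpha\beta}$ part is the augmented chain complex of the bounded faces in $\{\alpha_ih_i\ge0:i\in J\}$. It is therefore exact, by Lemma~\ref{lem:arr}(3). Its terms are free over $P$, so it stays exact over $R$.

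The terms are projective left $\Lambda$-modules. Hence every $\Lambda$-module $M$ has a resolution of length $d$ by sums of modules $Me_F\otimes_{\Lambda_F}e_F\Lambda$. The algebra $\Lambda_F$ is the skew group ring of $(\Z/2)^{o(F)}$ acting on $R[\sqrt{f_i}:i\in o(F)]$. This ring is regular by (G1), so $\Lambda_F$ has global dimension $d+1$. The functor $-\otimes_{\Lambda_F}e_F\Lambda$ is exact and preserves projectives, so each term has projective dimension at most $d+1$.
\end{proof}

Write $L_\alpha$ for the simple module at $\alpha$.

\begin{proof}[Proof of Theorem~A(3)]
\emph{Step 1 (periodicity).} We have $X_j\otimes_\Lambda A=0$. So by \eqref{eq:long}, the complex of $A$-bimodules $A\Lot_\Lambda A$ has homology $A$ in degrees $0$ and $2d+1$, and no other homology. Let $P_\bullet$ be its minimal resolution by projective bimodules. For a simple right module $L$ and a simple left module $L'$, we have $L\otimes_AP_j\otimes_AL'=\Tor_j^\Lambda(L,L')$. Thus $P_j=0$ for $j>2d+1$ by Proposition~\ref{prop:gldim}, and
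\[
0\to A\to P_{2d+1}\to\dots\to P_0\to A\to0
\]
is exact.

\emph{Step 2 (a simplicial chamber).} Let $N\ge d+2$. Take a vertex $V\notin H_N$ as close as possible to $H_N$, and put $I=V\cup\{N\}$. Another hyperplane meeting the closure of $\Delta_I$ would cut an edge issuing from $V$, and so give a closer vertex. Hence $\alpha=\Delta_I$ is a chamber. Let $e'$ be the sum of the $e_\beta$ over the chambers that agree with $\alpha$ outside $I$. These correspond to the chambers of $\cH_I$, so $e'\Lambda e'$ is the chamber algebra of $\cH_I$. As in \eqref{eq:gate}, $e'\Lambda$ is projective over it.

\emph{Step 3 (minimality).} Take \eqref{eq:long} for $\cH_I$, multiply on the left by $e_\alpha$, and tensor with $e'\Lambda$. We obtain a projective resolution of a nonzero $\Lambda$-module $M=Me_\alpha$, in which $e_\alpha\Lambda$ occurs only in degrees $0$ and $2d+1$. By Step~1, $M\Lot_\Lambda A$ has no homology in degrees $1,\dots,2d$. So tensoring with $A$ gives the start of a projective resolution over $A$, and $\Ext^p_A(M,L_\alpha)=0$ for $1\le p\le2d$. As $U_{[N]}$ is connected, some facet of $\alpha$ lies in it, so $e_\alpha Ae_\beta\ne0$ for some $\beta\ne\alpha$. Thus $M$ has no projective summand. If $p$ is a period of $A$, then $\Omega^pM\cong M$ and $\Ext^p_A(M,L_\alpha)=\Hom_A(M,L_\alpha)\neq0$. So the least period exceeds $2d$, and it divides $2d+2$.
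\end{proof}

\subsection{Sheaves on the exceptional fibre}\label{ss:sheaves}

For $\alpha\in\cC$ let $\cL_\alpha$ be the line bundle on $Y$ given by the free $\cO(W)$-module whose generator has weight $1$ at each $i$ with $\alpha_i=+$, and weight $0$ at the others. Let $c_{\alpha\beta}$ act as $\prod_{i\in s(\alpha,\beta)}y_i^{\beta_i}\colon\cL_\beta\to\cL_\alpha$. These maps satisfy \eqref{eq:mult}, so $\cL=\bigoplus_\alpha\cL_\alpha$ is a left $\Lambda$-module. Put $\Phi(M)=M\otimes_\Lambda\cL$ and $\cE_\alpha=\cL_\alpha|_{E_\alpha}$.

\begin{proof}[Proof of Theorem~A(1)]
\emph{Step 1 (exactness).} On the chart $W_V$ every $c_{\beta\beta_V}$ is invertible, so $\cL=\Lambda e_V\otimes_{\Lambda_V}e_V\cL$ there, by \eqref{eq:gate}. Each weight space $\lambda$ of the sections of $e_V\cL$ on $W_V$ is a projective module $\Lambda_Ve_\gamma$, where for $i\in V$ we take $\gamma_i=+$ if $\lambda_i\ge1$ and $\gamma_i=-$ otherwise. Hence $\Phi$ is exact. On this chart, $\Phi(L_\alpha)$ vanishes if $\alpha$ is not at $V$, and otherwise it is the quotient of $\cL_\alpha$ by $\fm$ and the $y_i^{-\alpha_i}$, $i\in V$. So $\Phi(L_\alpha)=\cE_\alpha$.

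\emph{Step 2 (cohomology).} Let $\alpha\in\cB$ and $\beta\in\cC$. The map $c_{\beta\alpha}$ identifies $\cL_\beta^{-1}\otimes\cE_\alpha$ with the ideal sheaf of a toric divisor $D\subset E_\alpha$. Its components correspond to the facets of $\alpha$ visible from a point of $\beta$. The structure sheaf of each closed toric stratum has cohomology $\C$ in degree $0$ only. By Mayer--Vietoris, $H^*(D,\cO_D)$ is the cohomology of the union of the visible closed facets, which is contractible if $\beta\neq\alpha$. So $\RHom(\cL_\beta,\cE_\alpha)$ is $\C$ if $\beta=\alpha$, and zero otherwise.

\emph{Step 3 (full faithfulness).} By Step~2 and induction on length, $M\to\RHom(\cL,\Phi M)$ is an isomorphism for $M\in\md A$. Resolving $M'\in\md A$ by projective $\Lambda$-modules gives $\RHom_Y(\Phi M',\Phi M)\cong\RHom_\Lambda(M',M)$. Finally, $\md A$ is closed under extensions in $\md\Lambda$.
\end{proof}

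\section{Centres and families (Theorem~B)}\label{sec:centre}

We attach a quotient of $R$ to each face, and show that these quotients resolve the centre. The later terms of this resolution are needed in Section~\ref{sec:deform}.

\subsection{The face complexes}\label{ss:faces}

For a face $F$ put $\fa_F=\bigcap_{\Delta_I\supseteq F}(u_I)$ and $R_F=R/\fa_F$. By Proposition~\ref{prop:zon}, $\fa_F=\fa_{\alpha\beta}$ for any opposite chambers $\alpha,\beta$ at $F$, so $P/\fa_F$ is good. If $J$ indexes the variables not dividing a monomial $\mu$, then
\begin{equation}\label{eq:mono}
\mu\notin\fa_F\iff F\subseteq U_J .
\end{equation}
Let $\fc=\bigcap_I(u_I)$, which is generated by the $u^{V^c}$, and let $\fc_i=\bigcap_{I\ni i}(u_I)=\fc+(u_i)$. If $F\subseteq H_i$, let $F^+$ and $F^-$ be the two faces obtained by moving $F$ off $H_i$ while staying on the other hyperplanes through it, and put
\[
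\fb^i_F=(u_i)+\fa_{F^+}\cap\fa_{F^-}.
\]

\begin{lem}\label{lem:sides}
Let $F\subseteq H_i$.
\begin{thmlist}
\item $\fa_{F^+}+\fa_{F^-}=\fa_F$, and the intersection $\fa_{F^+}\cap\fa_{F^-}$ commutes with extension to $R$.
\item Multiplication by $f_i$ is an injective map $R_F\to R_{F^\pm}$.
\end{thmlist}
\end{lem}

\begin{proof}
(1) By Lemma~\ref{lem:arr}(4), $F\subseteq U_J$ if and only if $F^+$ and $F^-$ both lie in $U_J$. This gives the sum, by \eqref{eq:mono}. The statement on intersections follows, since $\Tor_1^P(P/\fa_F,R)=0$.

(2) Choose opposite chambers $\alpha,\beta$ at $F$, with $\alpha$ at $F^\pm$, and let $\beta'$ differ from $\beta$ only at $i$. The map in question is right multiplication by $c_{\beta\beta'}$ from $e_\alpha Ae_\beta$ to $e_\alpha Ae_{\beta'}$. Since $c_{\beta\alpha}=c_{\beta\beta'}c_{\beta'\alpha}$, an element of the kernel annihilates $e_\beta Ae_\alpha$. It is therefore zero, as $A$ is symmetric.
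\end{proof}

Let $R^j$ be the sum of the $R_F$ over the faces of codimension $j$. The cellular boundary maps and the surjections $R_F\to R_{F'}$, for $F'\subset\bar F$, make $R^\bullet$ a complex. We view it as a cochain complex on the cubical complex dual to $\cH$. Thus $R^0$, $R^1$ and $R^2$ consist of functions on chambers, oriented edges and oriented squares.

\begin{prop}\label{prop:faces}
The modules $P/\fc$ and $P/\fc_i$ are good, and the following sequences are exact, over $R$ and over every $R_O$:
\begin{gather}
0\to R/\fc\to R^0\to R^1\to\dots\to R^d\to0,\label{eq:facecx}\\
0\to R/\fc_i\to\bigoplus_{\substack{F\subseteq H_i\\ \dim F=d-1}}R/\fb_F^i\to\bigoplus_{\substack{G\subseteq H_i\\ \dim G=d-2}}R/\fb^i_G .\label{eq:rescx}
\end{gather}
\end{prop}

\begin{proof}
Work first over $P$. By \eqref{eq:mono}, the $\mu$ part of $R^\bullet$ computes the Borel--Moore homology of $U_J$. If $\mu\in\fc$ then $U_J$ is empty. Otherwise it is an open ball, whose homology is spanned by the sum of its chambers. So \eqref{eq:facecx} is exact over $P$, and $P/\fc$ is good. Lemma~\ref{lem:special} gives exactness over $R_O$.

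Next, we claim that $\fb_F^i$ is the intersection of the $(u_I)$ such that $i\in I$ and $F$ lies in the open facet of $\Delta_I$ on $H_i$. Let $\mu$ be a monomial not divisible by $u_i$, so that $i\in J$. Then $\mu\notin\fb^i_F$ means that $F^+$ or $F^-$ lies in $\Delta_I$ for some $I\subseteq J$. If $i\in I$, this says that $F$ lies in the open facet. If $i\notin I$, then $F\subseteq\Delta_I\cap H_i$. Lemma~\ref{lem:arr}(2), applied in $H_i$, then gives $V\subset I$ such that $F$ lies in the open facet of $\Delta_{V\cup\{i\}}$ (for $d=1$ any $V$ will do). This proves the claim.

For $d=1$ the claim says that $\fb^i_F=\fc_i$, a complete intersection, and we are done. For $d\ge2$ it says that \eqref{eq:rescx} is the start of \eqref{eq:facecx} for the generic arrangement induced on $H_i$, with $P/(u_i)$ in place of $P$. The terms of that exact sequence have projective dimension at most $d$ over $P/(u_i)$, so they are good, and Lemma~\ref{lem:special} applies again.
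\end{proof}

\begin{lem}\label{lem:vertices}
In $R/\fc$, the intersection of the ideals $(f_V)$ over all vertices $V$ is zero.
\end{lem}

\begin{proof}
The ideal $\fd=\bigcap_V(u_V)\subseteq\fc$ is the Stanley--Reisner ideal of a skeleton of a simplex, so it is Cohen--Macaulay of codimension $d$. By the acyclicity lemma, $R/\fd$ is Cohen--Macaulay of dimension one. Its minimal primes are the $(f_V)$, by (G1). At each of them the other $f_j$ are units, by (G2), so $R/\fd$ is reduced and $\fd R=\bigcap_V(f_V)$.

Suppose that $g\in\fc+(f_V)$ for all $V$. As $f^{V^c}\in(f_{V'})$ for $V'\ne V$, we can write $g\equiv b_Vf^{V^c}$ modulo $(f_V)$. Then $g-\sum_Vb_Vf^{V^c}$ lies in every $(f_V)$, hence in $\fd R$. So $g\in\fc$.
\end{proof}

\subsection{Proof of Theorem~B}\label{ss:proofB}

Let $v_I\in\Z^\cB$ be the indicator function of the chambers in $\Delta_I$. Consider a point of $\Spec P$, with values in a field $K$, at which exactly the $u_i$ with $i\in I$ vanish. By Proposition~\ref{prop:zon}, the fibre of $A_P$ there has as a basis the $c_{\alpha\beta}$ with $\alpha,\beta\subseteq\Delta_I$, and the coefficients in \eqref{eq:mult} are nonzero. Hence
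\begin{equation}\label{eq:fibre}
A_P\otimes_PK\cong M_{m_I}(K),\ \text{and its simple module has dimension vector }v_I .
\end{equation}

\begin{proof}[Proof of Theorem~B]
By Proposition~\ref{prop:zon} and Lemma~\ref{lem:special}, $A(f_O)$ is free over $O$, and
\begin{equation}\label{eq:cartan}
\dim e_\alpha Ae_\beta=\sum_{\Delta_I\supseteq\,\alpha\cup\beta}n_I .
\end{equation}
Summing gives $\dim A$. A central element of $A(f_O)$ has the form $\sum g_\alpha e_\alpha$, and such an element commutes with the arrows exactly when it is a cocycle in $R^0$. By \eqref{eq:facecx}, the centre is $R_O/\fc$, which is free of rank $\sum n_I$ by Lemma~\ref{lem:special}. This proves (1), and (3) apart from $\HH_0$.

Now take the translation family, and let $K$ be an algebraic closure of the fraction field of $O_0$. The centre $\C[[x,u]]/\fc$ is reduced, and its components $\C[[x,u]]/(u_I)$ have degree $n_I$ over $O_0$. So over $K$ it is a product of copies of $K$, and at $n_I$ of them exactly the $u_i$ with $i\in I$ vanish. By \eqref{eq:fibre} the algebra over $K$ is $\SGV\otimes K$, which proves (2).

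In the translation family, $\HH_0$ therefore has rank $\sum n_I$ over $O_0$. It has that many generators, because $\HH_0(A)$ is dual to $Z(A)$. So it is free over $O_0$, and has projective dimension $d+1$ over $\C[[x,u]]$. Tensoring with $\C[[x,u]]$ preserves minimal graded resolutions over $P$. Hence $\HH_0(A_P)$ is good, and Lemma~\ref{lem:special} completes (3).
\end{proof}

\section{Associative deformations (Theorem~C)}\label{sec:deform}

The task is to show that every first-order deformation of $A$ satisfies the relations of Lemma~\ref{lem:pres} for a perturbed $f$. We begin with derivations. Put $Z=Z(A)=R/\fc$.

\begin{lem}\label{lem:der}
Let $\partial$ be a derivation of $A$ that kills every $e_\alpha$.
\begin{thmlist}
\item $\partial f_i\in f_iZ$ for every $i$.
\item If $\partial Z=0$, then $\partial=[\eta,-]$ for some $\eta=\sum\eta_\alpha e_\alpha$.
\end{thmlist}
\end{lem}

\begin{proof}
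For each arrow write $\partial c_{\alpha\beta}=\vartheta_{\alpha\beta}c_{\alpha\beta}$ with $\vartheta_{\alpha\beta}\in R$. Derivations preserve the centre, so $\partial f_i$ is represented by some $g\in R$. Let $F\subseteq H_i$ be the facet between $\alpha$ and $\beta$. Differentiating $c_{\alpha\beta}c_{\beta\alpha}=f_ie_\alpha$ and $c_{\beta\alpha}c_{\alpha\beta}=f_ie_\beta$ gives
\[
g-(\vartheta_{\alpha\beta}+\vartheta_{\beta\alpha})f_i\in\fa_\alpha\cap\fa_\beta .
\]
By Lemma~\ref{lem:sides}(1), $g\in\fb^i_F$. This holds for every such $F$, so $g\in\fc_i$ by \eqref{eq:rescx}, proving (1).

In (2) we may take $g=0$, and Lemma~\ref{lem:sides}(2) gives $\vartheta_{\beta\alpha}=-\vartheta_{\alpha\beta}$ in $R_F$. So $\vartheta\in R^1$, and differentiating the square relations shows that it is a cocycle. By \eqref{eq:facecx}, $\vartheta_{\alpha\beta}=\eta_\alpha-\eta_\beta$ for some $\eta\in R^0$.
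\end{proof}

\begin{prop}\label{prop:first}
Every flat deformation $A'$ of $A$ over $\C[\epsilon]/(\epsilon^2)$ is isomorphic, as a deformation, to $A(f+\epsilon g)$ for some $g\in R^N$.
\end{prop}

\begin{proof}
Lift the $e_\alpha$, $\alpha\in\cB$, to orthogonal idempotents of $A'$. Put $e_\gamma=0$ for $\gamma\in\cU$, and lift each arrow to $c'_{\alpha\beta}\in e_\alpha A'e_\beta$. We make $A'$ an $R$-algebra, and then correct the two kinds of relation in turn.

\emph{Step 1 (lifting the centre).} Lift $z\in Z$ to an element $\tilde z$ commuting with the idempotents. Then $[\tilde z,-]=\epsilon\partial_z$ for a derivation $\partial_z$ of $A$ as in Lemma~\ref{lem:der}. The bracket $\{z,z'\}=\partial_z(z')$ is an alternating biderivation of $Z$. By Lemma~\ref{lem:der}(1) it descends to each $Z/(f_V)$. By (G1) this algebra is generated by one element, so the bracket vanishes on it. By Lemma~\ref{lem:vertices}, the bracket is zero on $Z$. Lemma~\ref{lem:der}(2) now gives $\partial_z=[\eta,-]$, and $\tilde z-\epsilon\eta$ is central. Central lifts of $x_0,\dots,x_d$ are nilpotent, so they make $A'$ an $R$-algebra.

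\emph{Step 2 (the relations at facets).} Let $F\subseteq H_i$ be the facet between $\alpha$ and $\beta$. Then $c'_{\alpha\beta}c'_{\beta\alpha}=(f_i+\epsilon g_{\alpha\beta})e_\alpha$ with $g_{\alpha\beta}\in R_\alpha$. Computing $c'_{\alpha\beta}c'_{\beta\alpha}c'_{\alpha\beta}$ in two ways shows that $g_{\alpha\beta}=g_{\beta\alpha}$ in $R_F$. By Lemma~\ref{lem:sides}(1), both come from one element $g_F\in R$.

Let $G\subseteq H_i\cap H_j$ be a face of codimension two in $\bar F$. Let $\alpha'$, $\beta'$ and $F'$ be the neighbours of $\alpha$, $\beta$ and $F$ across $H_j$. Among the lifted arrows between the four chambers at $G$, let $p$ be the sum of those crossing $H_i$, and $q$ the sum of those crossing $H_j$. For each chamber $\gamma$ at $G$ there is $k_\gamma\in R$, unique modulo $\fa_G$, with
\[
e_\gamma(pq-qp)=\epsilon\,k_\gamma\,e_\gamma pq .
\]
The $(\alpha,\alpha')$ and $(\beta,\beta')$ components of $[p^2,q]=p[p,q]+[p,q]p$ give
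\begin{equation}\label{eq:compat}
g_F-g_{F'}-(k_\alpha+k_\beta)f_i\in\fa_{\alpha\alpha'}\cap\fa_{\beta\beta'}=\fa_{G^+}\cap\fa_{G^-}.
\end{equation}
So $g_F-g_{F'}\in\fb_G^i$. By \eqref{eq:rescx} there is $g_i\in R$ with $g_F-g_i\in\fb^i_F$ for all facets $F\subseteq H_i$. Write $g_F-g_i\equiv\vartheta_Ff_i$ modulo $\fa_\alpha\cap\fa_\beta$, and multiply one of the two lifted arrows across $F$ by $1-\epsilon\vartheta_F$. After this change,
\begin{equation}\label{eq:loop}
c'_{\alpha\beta}c'_{\beta\alpha}=(f_i+\epsilon g_i)e_\alpha\qquad\text{whenever }s(\alpha,\beta)=\{i\}.
\end{equation}

\emph{Step 3 (the square relations).} Recompute the $k_\gamma$ for the new lifts. We may now take $g_F=g_{F'}=g_i$ in \eqref{eq:compat}, so $k_\beta=-k_\alpha$ in $R_G$ by Lemma~\ref{lem:sides}(2). Exchanging $i$ and $j$ gives $k_{\alpha'}=-k_\alpha$ and $k_{\beta'}=-k_\beta$. A starting chamber at $G$, with the rule that $H_i$ is crossed first, orients the square dual to $G$, and adjacent chambers give opposite orientations. So the $k_\gamma$ define an element $k\in R^2$.

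At a face of codimension three, the six shortest paths between two opposite chambers form a hexagon, with one side for each square of the dual cube. The differences of their lifts sum to zero around the hexagon, so $k$ is a cocycle. By \eqref{eq:facecx} it is the coboundary of some $\vartheta\in R^1$. Replace each $c'_{\alpha\beta}$ by $(1-\epsilon\vartheta_{\alpha\beta})c'_{\alpha\beta}$. This preserves \eqref{eq:loop}, because $\vartheta_{\beta\alpha}=-\vartheta_{\alpha\beta}$, and it makes all the square relations hold.

Lemma~\ref{lem:pres} now gives a homomorphism $A(f+\epsilon g)\to A'$ that is the identity modulo $\epsilon$. Both algebras are free over $\C[\epsilon]/(\epsilon^2)$, so it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~C]
By Proposition~\ref{prop:first} there are $g^{(1)},\dots,g^{(r)}\in R^N$ whose deformations span $\HH^2(A,A)$. Over $O_1=\C[[s_1,\dots,s_r]]$ the algebra $A(f+\sum s_kg^{(k)})$ is free, by Theorem~B(3). Let $\widehat G$ be the formal group of changes of basis fixing the unit. A basis of this family gives a map from the smooth formal scheme $\widehat G\times\Spf O_1$ to the completion of $\Ass$ at $[A]$, and the map is surjective on tangent spaces. A minimal set of generators of the maximal ideal of the target therefore pulls back to part of a coordinate system. So the target is smooth, and the map has a section. The section shows that every deformation of $A$ over a base is pulled back from our family, and hence has the form $A(f_O)$.

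As $[A]$ is a smooth point, it lies on one irreducible component of $\Ass$. Orbits of semisimple algebras are open \cite[Thm~2.14]{JS}. If $A$ deforms to a semisimple algebra $S$, then by Theorem~B(2) the orbits of $S$ and $\SGV$ are both dense open subsets of this component. They meet, so $S\cong\SGV$.
\end{proof}

\section{Reconstruction (Theorem~D)}\label{sec:torelli}

Two lemmas are needed. The first recovers $f$ from the centre together with its ideals $(f_i)$, and the second recovers the index set $[N]$ from the vectors $v_I$.

\subsection{Two recognition lemmas}\label{ss:recog}

Write $\fc(f)\subset R$ for the ideal generated by the $f^{V^c}$.

\begin{lem}\label{lem:MY}
Let $f$ and $f'$ be admissible $N$-tuples. If an isomorphism $R/\fc(f)\to R/\fc(f')$ carries $(f_i)$ to $(f_i')$ for every $i$, then $f$ and $f'$ are equivalent.
\end{lem}

\begin{proof}
\emph{Step 1 (the tangent space).} Put $\fc=\fc(f)$. We claim that for $r\ge0$ and $g_1,\dots,g_N\in\fm^r\fc$ we can solve
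\begin{equation}\label{eq:tangent}
g_j=\xi(f_j)+b_jf_j\quad(j\in[N]),\qquad\xi\in\fm^r\fc\Der(R),\quad b_j\in\fm^r .
\end{equation}
By linearity we may suppose that $r=0$, that $g_i=f^{V^c}$, and that the other $g_j$ vanish. If $i\notin V$ then $f_i$ divides $g_i$, and we take $\xi=0$. If $i\in V$, then (G1) gives a derivation $\partial$ with $\partial f_j=\delta_{ij}$ for $j\in V$. We take $\xi=f^{V^c}\partial$, noting that $f_j$ divides $\xi(f_j)$ for $j\notin V$.

\emph{Step 2 (finite determinacy).} Suppose that $g=f'-f$ has entries in $\fm^r\fc$ with $r\ge1$. Solve \eqref{eq:tangent} and put $\tilde f_j=(1+b_j)f_j(x+\xi(x))$. Then $\tilde f$ is equivalent to $f$, and $f'-\tilde f$ has entries in $\fm^{2r}\fc$. Also $\fc(\tilde f)=\fc$ by Nakayama's lemma. Iterating gives a convergent sequence of equivalences, so $f$ and $f'$ are equivalent.

\emph{Step 3 (a path from $f$ to $f'$).} An isomorphism between quotients of $R$ lifts to an automorphism of $R$, and two generators of a principal ideal in a local ring differ by a unit. So we may assume that $\fc(f')=\fc$ and that $g=f'-f$ has entries in $\fc$. Put $f(t)=f+tg$, so that $\fc(f(t))\subseteq\fc$. The set $\Omega$ of $t\in\C$ for which $f(t)$ satisfies (G1) and $\fc(f(t))$ surjects onto $\fc/\fm\fc$ is Zariski open and contains $0$ and $1$. For $t\in\Omega$ we have $\fc(f(t))=\fc$.

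Fix $k$ with $\fm^k\subseteq\fm\fc$. Near any point of $\Omega$, and modulo $\fm^k$, the choices in Step~1 can be made holomorphically in $t$. This gives
\[
\tfrac{d}{dt}f_j(t)\equiv\xi_t(f_j(t))+b_{j,t}f_j(t)\pmod{\fm^k},
\]
where $(\xi_t,b_t)$ is a holomorphic path in the Lie algebra of the algebraic group $\Aut(R/\fm^k)\ltimes((R/\fm^k)^\times)^N$. Integrating it shows that the orbit of $f(t)$ under this group is locally constant. As $\Omega$ is connected, $f'$ is equivalent to a tuple congruent to $f$ modulo $\fm^k$, and Step~2 applies.
\end{proof}

\begin{lem}\label{lem:matroid}
The $v_I$ are distinct and span $\R^\cB$. A set of $d+2$ of them is linearly dependent if and only if it is $\{v_I:I\subset J\}$ for some $J$ with $|J|=d+2$. Any permutation of the $(d+1)$-subsets of $[N]$ that preserves these dependent sets is induced by a permutation of $[N]$.
\end{lem}

\begin{proof}
The simplices $\Delta_I$ are distinct, so the $v_I$ are too. Extend vectors by zero to $\cC$. For a vertex $V$ put $\chi_V(v)=\sum_\alpha\big(\prod_{i\in V}\alpha_i\big)v(\alpha)$, summed over the chambers at $V$. If $V\subset I$ then $\chi_V(v_I)=\pm1$. Otherwise the terms cancel in pairs, and $\chi_V(v_I)=0$. So the $\binom{N-1}{d}$ vectors $v_I$ with $N\in I$ are independent, and they span.

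The forms $\chi_V$ also show that, in the support of a linear relation, each $d$-subset of a member lies in a second member. Hence the support has at least $d+2$ members. If it has exactly $d+2$, then any two members share $d$ elements, but no $d$ elements are common to all. Such a family consists of the $(d+1)$-subsets of one set $J$. Conversely, if $|J|=d+2$ then $\cH_J$ has only $d+1$ bounded chambers, so the $v_I$ with $I\subset J$ are dependent.

The last claim is clear if $N\le d+2$. Otherwise the permutation is an automorphism of the Johnson graph of $(d+1)$-subsets. Such an automorphism comes from a permutation of $[N]$, composed possibly with complementation when $N=2d+2$ \cite[Thm~9.1.2]{BCN}. Complementation turns our dependent sets into families with $d$ common elements, so it does not occur.
\end{proof}

\subsection{Proof of Theorem~D}\label{ss:proofD}

We use Rickard's lifting theorem \cite{Ri}. If $A_O$ is a flat deformation of $A$ over a base $O$, then every tilting complex over $A$ lifts to one over $A_O$, and the endomorphism algebra of the lift is a flat deformation of the original endomorphism algebra.

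\begin{proof}[Proof of Theorem~D]
\emph{Step 1 (transporting the family).} Let $\mathsf T$ be a tilting complex over $A$ with endomorphism algebra $A'$. Let $A_O=A(f_O)$ be the translation family, and lift $\mathsf T$ to $\mathsf T_O$. By Theorem~C, $A'_O=\End(\mathsf T_O)$ is the algebra of $\cH'$ and some lift $f'_O$ of $f'$. The derived equivalence identifies the centres as $O$-algebras:
\[
Z_O=R_O/\fc(f_O)\cong R_O/\fc(f'_O).
\]
With $K$ as in \S\ref{ss:proofB}, $Z_O\otimes_OK$ is a product of copies of $K$. For a point $p$ of its spectrum, let $I(p)$ and $I'(p)$ index the entries of $f_O$ and $f_O'$ that vanish at $p$. Both sets have exactly $d+1$ elements. Indeed, if more entries vanished, then the generators of $\fc$ and their derivatives in $x$ would vanish at $p$, and $Z_O$ would be ramified over $O$ there. Every $(d+1)$-subset $I'$ occurs as some $I'(p)$, because $R_O/(f'_{O,I'})$ is a nonzero free $O$-module. The same holds for the sets $I(p)$.

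\emph{Step 2 (matching the indices).} The classes of the indecomposable summands of $\mathsf T_O$ form a basis of the Grothendieck group of projective modules. So $\RHom(\mathsf T_O,-)$ acts on dimension vectors by an isomorphism $\psi\colon\Z^\cB\to\Z^{\cB'}$. Over $K$ both algebras are semisimple, by \eqref{eq:fibre}, and the functor sends the simple module at $p$ to a shift of the simple module at $p$. Hence
\[
\psi(v_{I(p)})=\pm v'_{I'(p)} .
\]
So $I(p)\mapsto I'(p)$ is a well-defined bijection that preserves linear dependence. It follows that $N=N'$, and by Lemma~\ref{lem:matroid} there is a permutation $\pi$ of $[N]$ with $I'(p)=\pi(I(p))$ for all $p$.

\emph{Step 3 (matching the ideals).} The ring $Z_O/(f_{O,i})=R_O/\fc_i$ is free over $O$, by Proposition~\ref{prop:faces} and Lemma~\ref{lem:special}. So $(f_{O,i})$ consists of the elements of $Z_O$ that vanish at every $p$ with $i\in I(p)$. The same description applies to $f'_O$, whence $(f_{O,i})=(f'_{O,\pi(i)})$. Reducing modulo the maximal ideal of $O$ and applying Lemma~\ref{lem:MY} proves (1).

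For (2), an isomorphism fixing the $e_\alpha$ gives $\psi=\mathrm{id}$, so we may take $\pi=\mathrm{id}$. Conversely, multiplying $f_i$ by a unit does not change $A$, as we may rescale the $c_{\alpha\beta}$ with $\alpha_i=+$ and $\beta_i=-$. It does not change the flop either, as we may rescale $y_i^+$.
\end{proof}

\subsection{Linear examples}\label{ss:examples}

\begin{proof}[Proof of Corollary~E]
Fix $\cH$, and let the $f_i$ be linear forms of which any $d+1$ are independent. By Theorem~A, $A$ is symmetric of period $2d+2$, and it is connected because its centre is local. By \eqref{eq:cartan} its Cartan matrix is $\sum_Iv_Iv_I^{\mathsf t}$, which is positive definite by Lemma~\ref{lem:matroid}. If two such algebras are derived equivalent, then the linear part of the automorphism given by Theorem~D(1) is a projective equivalence of the unordered configurations.
\end{proof}

\begin{ex}[Four lines]
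Let $d=2$ and $N=4$, with the $f_i$ linear. The bounded chambers are a quadrilateral and two triangles, and the $m_I$ are $1,1,2,2$. So $A$ has dimension $10$ and period $6$, and its only semisimple deformation is $\C^2\times M_2(\C)^2$.
\end{ex}

\begin{ex}[The pentagram]
Let $\cH$ consist of the five lines of a pentagram. The exceptional fibre of the $5$-fold $Y$ has six components, one for the pentagon and one for each tip. Five of the triangles $\Delta_I$ are tips, and each of the other five contains the pentagon and two tips. For linear $f_i$, the algebra $A$ has dimension $50$ and centre $R/\fm^3$, and its only semisimple deformation is $\C^5\times M_3(\C)^5$. The centre and the numbers $n_I$ do not depend on the five linear forms. By Theorem~D, the derived category of $A$ still determines them as an unordered configuration in $\mathbb P^2$, which has two moduli.
\end{ex}

\end{document}
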